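# Stability before existence: a short proof of orbital stability for a Sobolev critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeanjean, Jendrej, Le and Visciglia proved that the normalized ground states of the focusing energy-critical Schrödinger equation with a focusing mass-subcritical perturbation are orbitally stable. We give a short proof of their theorem on the whole of their mass range. We first prove stability for a frequency-truncated equation, which is an ODE, and then obtain the global solution as a weak limit. The proof needs no local existence theory or conservation law for the critical equation, no continuation argument and no subadditivity inequality.

## 1. Introduction

Let $N\ge3$, $\mu>0$, $2<q<2+\frac4N$ and $p=\frac{2N}{N-2}$. We consider
$$
i\partial_tu+\Delta u+g(u)=0,\qquad g(z)=\mu|z|^{q-2}z+|z|^{p-2}z, \tag{1}
$$
in $H=H^1(\mathbb R^N,\mathbb C)$. Write
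$$
M(u)=\|u\|_2^2,\quad K(u)=\|\nabla u\|_2^2,\quad A(u)=\tfrac\mu q\|u\|_q^q,\quad B(u)=\tfrac1p\|u\|_p^p,
$$
and let $E=\frac12K-A-B$ be the energy. These functionals are $C^1$, and Lipschitz on bounded subsets of $H$.

Put $\gamma=\frac{N(q-2)}2\in(0,2)$. The Gagliardo–Nirenberg and Sobolev inequalities read
$$
A\le a\,M^{\frac{q-\gamma}2}K^{\frac\gamma2},\qquad B\le b\,K^{\frac p2}, \tag{2}
$$
where we take the same constants as in [JJLV]. Define $\beta\in(0,\frac12)$ and $\rho_0,c_0>0$ by
$$
\beta=\frac{p-2}{2(p-\gamma)},\qquad b\,\rho_0^{\frac{p-2}2}=\frac12-\beta,\qquad a\,c_0^{\frac{q-\gamma}2}\rho_0^{\frac{\gamma-2}2}=\beta. \tag{3}
$$
These are the numbers $\rho_0,c_0$ of [JJLV]. There they are determined by $f=\partial_\rho f=0$, where $f(c,\rho)=\frac12-ac^{(q-\gamma)/2}\rho^{(\gamma-2)/2}-b\rho^{(p-2)/2}$. This is a linear system for the last two terms of $f$, and (3) is its solution.

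Fix $c\in(0,c_0]$ and set
$$
V=\{u\in H: M(u)=c,\ K(u)<\rho_0\},\qquad m=\inf_VE,\qquad \mathcal G=\{u\in V:E(u)=m\}.
$$
The set $\mathcal G$ is called $\mathcal M_c$ in [JJLV]. Let $d(u)$ be the distance in $H$ from $u$ to $\mathcal G$.

**Theorem.**

**(a)** *Every minimizing sequence for $m$ has a subsequence which, after translations, converges in $H$ to an element of $\mathcal G$. In particular, $\mathcal G$ is nonempty and compact up to translations.*

**(b)** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $d(\varphi)<\delta$, then (1) has a global solution $u\in C(\mathbb R,H)\cap L^2_{\rm loc}(\mathbb R,W^{1,p})$ with $u(0)=\varphi$, and*
$$
d(u(t))\le\varepsilon\quad\text{for all }t\in\mathbb R.
$$
*Every solution in $C(I,H)$ with initial value $\varphi$, on any interval $I\ni0$, coincides with $u$ on $I$.*

**(c)** *$\mathcal G$ is the set of ground states, that is, of the critical points of $E|_{\{M=c\}}$ that have least energy among all such critical points.*

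By Hölder's inequality, the solution in (b) lies in $L^s_{\rm loc}(\mathbb R,W^{1,r})$ for every Schrödinger-admissible pair $(s,r)$. It therefore belongs to the solution class of [JJLV, Definition 3.2].

### Previous results

Soave [S] proved that ground states exist for small mass and asked whether they are stable. For $c<c_0$, Jeanjean, Jendrej, Le and Visciglia proved (a) and (c) in [JJLV, Theorem 1.2]. Their main result, [JJLV, Theorem 1.6], is the compactness and orbital stability of $\mathcal G$. The main obstacle is that, for a critical equation, the local theory does not turn a bound in $H$ into global existence. They overcome it with a uniform version of the Cazenave–Weissler local theory [CW].

Later work treats the stationary problem, notably the existence of a second solution [JL, WW, CT]. The scheme of [JJLV] is still the one followed for related critical models, for instance in [FLY]. I know of no simpler proof in the literature.

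### What is new

The contribution is the proof, which also covers the endpoint $c=c_0$. It makes three simplifications.

1. **Stability is proved before existence.** Galerkin approximations are global and conserve $M$ and $E$ exactly, so they stay near $\mathcal G$. Their weak limit is then a bounded function plus a function small in $L^p$, uniformly in time. One estimate (Lemma 4) shows that such a weak solution is regular and unique. This replaces the fixed point theory of [JJLV, Proposition 3.3, Lemmas 3.5–3.7] and the conservation laws quoted there. It also removes the uniform lifespan and continuation arguments of [JJLV, 4.2–4.5].
2. **Only one minimization problem is considered.** A single inequality (Lemma 1) replaces the continuity and subadditivity of $c\mapsto m(c)$ in [JJLV, Lemmas 2.2 and 2.6].
3. **Ground states are identified by one identity.** This replaces the analysis of the dilation curves in [JJLV, Lemma 2.4].

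The individual devices are classical. Lemma 3 is the argument of Cazenave and Lions [CL], and the nonvanishing step in Lemma 2 is that of Lions [L]. The ratio $E/M$ is used by Benci and Fortunato [BF], and the relaxed constraint $M\le c$ by Bieganowski and Mederski [BM]. The scaling $u\mapsto tu$ also underlies subadditivity in [JJLV].

Constructing solutions by compactness and uniqueness is standard for subcritical equations [GV], [C, Chapter 3]. For weak solutions of the focusing critical equation, see [CGZ]. The estimate in Lemma 4 adapts the usual proof of unconditional uniqueness [C, Proposition 4.2.5]. We apply it to a solution not yet known to be continuous in $H$, and to its translates.

### Tools

Besides (2), Rellich's theorem and the Picard–Lindelöf theorem, parts (a) and (b) use two results. Both are also used in [JJLV].

**Brezis–Lieb lemma** [BL]. If $(f_n)$ is bounded in $L^r$, $1\le r<\infty$, and $f_n\to f$ a.e., then $\|f_n\|_r^r=\|f\|_r^r+\|f_n-f\|_r^r+o(1)$.

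**Linear endpoint Strichartz estimate** [KT], [C, Section 2.3]. For a compact interval $J\ni t_0$, put $\|w\|_{X(J)}=\|w\|_{L^\infty(J,L^2)}+\|w\|_{L^2(J,L^p)}$. Let
$$
w(t)=e^{i(t-t_0)\Delta}w_0+i\int_{t_0}^te^{i(t-s)\Delta}(F_1+F_2)(s)\,ds .
$$
Then, with $C_*$ depending only on $N$,
$$
\|w\|_{X(J)}\le C_*\big(\|w_0\|_2+\|F_1\|_{L^1(J,L^2)}+\|F_2\|_{L^2(J,L^{p'})}\big), \tag{4}
$$
and $w\in C(J,L^2)$ whenever the right side is finite.

Part (c) also uses the Pohozaev identity.

## 2. The variational problem

From (2) and (3) we read off
$$
K\le\rho_0\ \Longrightarrow\ E\ge\beta K-A, \tag{5}
$$
$$
K\ge\rho_0,\ M\le c\ \Longrightarrow\ \beta K-A\ge0. \tag{6}
$$
The number $m$ is finite because $V$ is bounded. It is negative: if $M(u)=c$ and $s>0$ is small, then $s^{N/2}u(s\,\cdot)$ lies in $V$ and has energy $\frac12s^2K(u)-s^\gamma A(u)-s^pB(u)<0$.

Define
$$
D=\{u\in H:M(u)\le c,\ K(u)\le\rho_0\},\qquad S=E-\frac mc\,M .
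$$

**Lemma 1.** *$S\ge0$ on $D$, and the zero set of $S$ in $D$ is $\mathcal G\cup\{0\}$.*

*Proof.* Clearly $S=0$ on $\mathcal G\cup\{0\}$. Let $u\in D\setminus\{0\}$ satisfy $S(u)\le0$. We show that $u\in\mathcal G$.

Since $p,q>2$, the ratio $E(tu)/M(tu)$ is strictly decreasing in $t>0$. Take the largest $t\ge1$ with $tu\in D$. Then
$$
\frac{E(tu)}{M(tu)}\le\frac{E(u)}{M(u)}\le\frac mc<0 .
$$
By (5) and (6), $K(tu)=\rho_0$ would give $E(tu)\ge0$. So $K(tu)<\rho_0$, and $M(tu)=c$ by maximality of $t$. Thus $tu\in V$, and the first ratio is at least $m/c$. The first two inequalities are therefore equalities, so $t=1$ and $u\in\mathcal G$. ∎

**Lemma 2.** *Suppose that $K(u_n)\le\rho_0$, $M(u_n)\to c$ and $E(u_n)\to m$.*

*(i) After translations, a subsequence has a nonzero weak limit in $H$.*

*(ii) If $u_n\rightharpoonup u\ne0$ in $H$, then $u\in\mathcal G$ and a subsequence converges to $u$ in $H$.*

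*Proof.* Multiplying $u_n$ by $\min\{1,\sqrt{c/M(u_n)}\}$, which tends to $1$, we may assume that $u_n\in D$.

(i) By (5), $A(u_n)\ge-E(u_n)\to-m>0$. Tile $\mathbb R^N$ by unit cubes $Q$. Summing the Sobolev inequalities $\|u_n\|_{L^q(Q)}^2\le C\|u_n\|_{H^1(Q)}^2$ gives
$$
\|u_n\|_q^q\le C\|u_n\|_H^2\,\sup_Q\|u_n\|_{L^q(Q)}^{q-2}.
$$
So, after translations, $\|u_n\|_{L^q(Q)}$ stays away from $0$ on a fixed cube. By Rellich's theorem, every weak limit point is nonzero.

(ii) Pass to a subsequence converging a.e., and put $w_n=u_n-u$. Then
$$
F(u_n)=F(u)+F(w_n)+o(1)\qquad\text{for }F=M,K,A,B.
$$
This follows from weak convergence for $M$ and $K$, and from the Brezis–Lieb lemma for $A$ and $B$. In particular $u\in D$. Since $M(u),K(u)>0$, also $w_n\in D$ for large $n$.

Now $S(u)+S(w_n)=S(u_n)+o(1)\to0$, so Lemma 1 gives $S(u)=0$ and $u\in\mathcal G$. Hence $M(w_n)\to0$ and $E(w_n)\to0$. By (2), $A(w_n)\to0$. By (5), $\beta K(w_n)\le E(w_n)+A(w_n)\to0$. ∎

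Lemma 2 proves part (a).

**Lemma 3.** *For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ with the following property. If $M$ and $E$ are constant along a continuous curve $u:\mathbb R\to H$ and $d(u(0))<\delta$, then $d(u(t))<\varepsilon$ for all $t$.*

*Proof.* By (a), $K$ attains its maximum on $\mathcal G$, and this maximum is less than $\rho_0$. Decreasing $\varepsilon$, we may assume that $K\le\rho_0$ on $\{d\le\varepsilon\}$.

If the claim fails, there are such curves $u_n$ and times $t_n$ with $d(u_n(0))\to0$ and $d(u_n(t_n))=\varepsilon$. Then $M(u_n(t_n))\to c$ and $E(u_n(t_n))\to m$. Since $d$ is translation invariant, Lemma 2 gives $d(u_n(t_n))\to0$ along a subsequence, a contradiction. ∎

## 3. Weak solutions that do not concentrate

The map $g$ is $C^1$ on $\mathbb C=\mathbb R^2$, with $g(0)=0$ and
$$
|Dg(z)|\le C(1+|z|^{p-2}). \tag{7}
$$
Hence $g$ maps bounded subsets of $H$ to bounded subsets of $L^2+L^{p'}\subset H^{-1}$. Moreover,
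$$
f_n\rightharpoonup f\text{ in }H\quad\Longrightarrow\quad g(f_n)\rightharpoonup g(f)\text{ in }H^{-1}. \tag{8}
$$
Indeed, $f_n\to f$ in $L^{p-1}_{\rm loc}$ by Rellich's theorem, so $g(f_n)\to g(f)$ in $L^1_{\rm loc}$.

A *weak solution* on an interval $I\ni0$ is a locally bounded, weakly continuous map $u:I\to H$ such that
$$
u(t)=e^{it\Delta}u(0)+i\int_0^te^{i(t-s)\Delta}g(u(s))\,ds\quad\text{in }H^{-1},\qquad t\in I. \tag{9}
$$
A *solution* is a weak solution that belongs to $C(I,H)$.

Let $L>0$ and $z_1,z_2\in\mathbb C$, and put $h=(|z_1|-L)_++(|z_2|-L)_+$. On the segment from $z_1$ to $z_2$ we have $|z|\le L+h$, so (7) gives
$$
|g(z_1)-g(z_2)|\le\big(\Lambda_L+C_1h^{p-2}\big)|z_1-z_2|, \tag{10}
$$
where $\Lambda_L$ depends on $L$ but $C_1$ does not. Fix $\eta>0$ by $C_*C_1(2\eta)^{p-2}=\frac12$, and put
$$
\tau_L(f)=\big\|(|f|-L)_+\big\|_p .
$$
Call a subset of $H$ *tame* if there is an $L$ such that $\tau_L\le\eta$ on it. A union of two tame sets is tame.

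The functions $\tau_L$ are translation invariant and $1$-Lipschitz on $L^p$, and they decrease pointwise to $0$ as $L\to\infty$. They therefore tend to $0$ uniformly on any set that is compact up to translations. Choose $\varepsilon_0>0$ so that $\|f\|_H\le\varepsilon_0$ implies $\|f\|_p\le\eta/2$. We obtain:

> **(T)** If $Z\subset H$ is compact up to translations, then its closed $\varepsilon_0$-neighbourhood in $H$ is tame.

**Lemma 4.** *Let $u,v$ be weak solutions on a compact interval $I\ni0$ whose ranges are tame, with a common level $L$. Then*
$$
\|u-v\|_{X(I)}\le C(L,I)\,\|u(0)-v(0)\|_2 . \tag{11}
$$
*Moreover, every weak solution on $I$ with tame range belongs to $C(I,H)\cap L^2(I,W^{1,p})$.*

*Proof.* Let $w=u-v$. Its $X(I)$ norm is finite, because $w$ is bounded in $H\subset L^2\cap L^p$. By (10), we can write $g(u)-g(v)=F_1+F_2$ with
$$
|F_1|\le\Lambda_L|w|,\qquad |F_2|\le C_1h^{p-2}|w|,\qquad \|h(t)\|_p\le2\eta .
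$$
Hölder's inequality gives $\|F_2(t)\|_{p'}\le C_1(2\eta)^{p-2}\|w(t)\|_p$. So, if $t_0\in J\subset I$ and $|J|\le(2C_*\Lambda_L)^{-1}$, then (4) yields
$$
\|w\|_{X(J)}\le C_*\|w(t_0)\|_2+\tfrac12\|w\|_{X(J)} .
$$
Absorbing the last term and iterating over finitely many such intervals proves (11).

Now apply (11) to $u$ and its translate $v(t,x)=u(t,x+y)$, which is a weak solution with the same level $L$:
$$
\|u(\cdot,\cdot+y)-u\|_{L^2(I,L^p)}\le C(L,I)\,|y|\,\|\nabla u(0)\|_2 .
$$
The spatial difference quotients of $u$ are thus bounded in the reflexive space $L^2(I,L^p)$, so $u\in L^2(I,W^{1,p})$.

By (7) and the chain rule,
$$
|g(u)|+|\nabla g(u)|\le C(1+|u|^{p-2})(|u|+|\nabla u|).
$$
Since $u$ is bounded in $H\subset L^p$, Hölder's inequality shows that $g(u)$ and $\nabla g(u)$ lie in $L^1(I,L^2)+L^2(I,L^{p'})$. The continuity statement following (4), applied to (9) and to its spatial gradient, gives $u\in C(I,H)$. ∎

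## 4. Global existence and stability: proof of (b)

We may assume that $\varepsilon<\min\{\varepsilon_0,\sqrt c/2\}$. Take $\delta$ from Lemma 3 and let $d(\varphi)<\delta$.

**Step 1: the truncated flow stays near $\mathcal G$.** Let $P_n$ be the Fourier projection onto $\{|\xi|\le n\}$. Give $H_n=P_nL^2$ the real inner product $\langle f_1,f_2\rangle=\operatorname{Re}\int f_1\overline{f_2}$. On $H_n$ we have $\|f\|_{H^2}+\|f\|_\infty\le C_n\|f\|_2$. By (7), the map
$$
\Phi_n(f)=\Delta f+P_ng(f)
$$
is therefore Lipschitz on bounded subsets of $H_n$. So the ODE
$$
\dot u_n=i\Phi_n(u_n),\qquad u_n(0)=P_n\varphi
$$
has a solution in $H_n$, which continues as long as $M(u_n)$ stays bounded.

For $f\in H_n$, the number $\int\Phi_n(f)\bar f$ is real, and $-\Phi_n(f)$ is the gradient of $E|_{H_n}$ at $f$. Hence
$$
\tfrac{d}{dt}M(u_n)=2\langle i\Phi_n(u_n),u_n\rangle=0,\qquad
\tfrac{d}{dt}E(u_n)=-\langle\Phi_n(u_n),i\Phi_n(u_n)\rangle=0 .
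$$
In particular $u_n$ is global. Since $P_n\varphi\to\varphi$ in $H$, Lemma 3 gives, for all large $n$,
$$
d(u_n(t))<\varepsilon\quad\text{for all }t\in\mathbb R. \tag{12}
$$

**Step 2: passage to the limit.** By (12), $u_n(t)$ is bounded in $H$ uniformly in $n$ and $t$. By the equation, $\dot u_n(t)$ is uniformly bounded in $H^{-1}$. Extract a subsequence that converges weakly in $H$ at every rational time. The two bounds then give a weak limit $u_n(t)\rightharpoonup u(t)$ in $H$ at every real time. The map $u$ is bounded in $H$ and Lipschitz in $H^{-1}$, hence weakly continuous in $H$.

By (8), and because $P_n\psi\to\psi$ in $H$ for each $\psi\in H$, we have $P_ng(u_n(s))\rightharpoonup g(u(s))$ in $H^{-1}$ for every $s$. Test the identity
$$
u_n(t)=e^{it\Delta}P_n\varphi+i\int_0^te^{i(t-s)\Delta}P_ng(u_n(s))\,ds
$$
against an element of $H$ and use dominated convergence. This shows that $u$ is a weak solution on $\mathbb R$ with $u(0)=\varphi$.

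**Step 3: regularity and stability.** Fix $t$. By (12), there are $v_n\in\mathcal G$ with $\|u_n(t)-v_n\|_H<\varepsilon$. A subsequence of $(v_n)$ has a weak limit $v$, and $v\in\mathcal G\cup\{0\}$ by Lemma 2(ii). Weak lower semicontinuity gives $\|u(t)-v\|_H\le\varepsilon$. Therefore
$$
u(\mathbb R)\subset\{f:d(f)\le\varepsilon\}\cup\{f:\|f\|_H\le\varepsilon\}. \tag{13}
$$
By (a) and (T), this set is tame. Lemma 4 gives $u\in C(\mathbb R,H)\cap L^2_{\rm loc}(\mathbb R,W^{1,p})$.

The two closed sets in (13) are disjoint, because elements of $\mathcal G$ have norm at least $\sqrt c>2\varepsilon$. The continuous curve $u$ starts in the first, so it stays there. Thus $d(u(t))\le\varepsilon$ for all $t\in\mathbb R$.

**Step 4: uniqueness.** On a compact interval containing $0$, any solution with initial value $\varphi$ has compact range in $H$, which is tame by (T). By (11), it equals $u$. ∎

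## 5. Ground states: proof of (c)

The set $V$ is relatively open in $\{M=c\}$. So the elements of the nonempty set $\mathcal G$ are critical points of $E|_{\{M=c\}}$ with energy $m$. It remains to show that every critical point $u$ with $E(u)\le m$ lies in $\mathcal G$.

Such a $u$ solves $-\Delta u-\lambda u=g(u)$ for some $\lambda\in\mathbb R$. It therefore satisfies the Pohozaev identity [BeL], which after elimination of $\lambda$ reads
$$
K(u)=\gamma A(u)+pB(u).
$$
(The usual proof tests the equation with a cut-off of $x\cdot\nabla u+\frac N2u$, and applies to complex-valued $u\in H^2$. Here Lemma 4, applied to $e^{-i\lambda t}u$, gives $u\in W^{1,p}$. Hence $g(u)$ and $\nabla g(u)$ lie in $H^{-1}$, so $g(u)\in L^2$ and $u\in H^2$.)

Eliminating $B(u)$ from the energy, we get
$$
\Big(1-\frac\gamma p\Big)\big(\beta K(u)-A(u)\big)=E(u)\le m<0 .
$$
By (6), $K(u)<\rho_0$. Thus $u\in V$, and so $u\in\mathcal G$. ∎

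## References

[BF] V. Benci, D. Fortunato, *On the existence of stable charged Q-balls*, arXiv:1011.5044.

[BeL] H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations, I*, Arch. Rational Mech. Anal. 82 (1983), 313–345.

[BM] B. Bieganowski, J. Mederski, *Normalized ground states of the nonlinear Schrödinger equation with at least mass critical growth*, J. Funct. Anal. 280 (2021), 108989.

[BL] H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CL] T. Cazenave, P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.

[CW] T. Cazenave, F. Weissler, *The Cauchy problem for the critical nonlinear Schrödinger equation in $H^s$*, Nonlinear Anal. 14 (1990), 807–836.

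[CT] S. Chen, X. Tang, *New approaches for Schrödinger equations with prescribed mass: the Sobolev subcritical case and the Sobolev critical case with mixed dispersion*, arXiv:2210.14503.

[CGZ] X. Cheng, C.-Y. Guo, Y. Zheng, *Classification of solutions to the energy-critical complex Ginzburg–Landau equation and application to NLS*, arXiv:2402.18347.

[FLY] L. Forcella, X. Luo, X. Yang, *Three wave interaction solitons for an energy critical Schrödinger system*, arXiv:2604.13595.

[GV] J. Ginibre, G. Velo, *The global Cauchy problem for the non linear Schrödinger equation revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985), 309–327.

[JJLV] L. Jeanjean, J. Jendrej, T. T. Le, N. Visciglia, *Orbital stability of ground states for a Sobolev critical Schrödinger equation*, J. Math. Pures Appl. 164 (2022), 158–179. Statement numbers refer to arXiv:2008.12084.

[JL] L. Jeanjean, T. T. Le, *Multiple normalized solutions for a Sobolev critical Schrödinger equation*, Math. Ann. 384 (2022), 101–134.

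[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 223–283.

[S] N. Soave, *Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case*, J. Funct. Anal. 279 (2020), 108610.

[WW] J. Wei, Y. Wu, *Normalized solutions for Schrödinger equations with critical Sobolev exponent and mixed nonlinearities*, J. Funct. Anal. 283 (2022), 109574.
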